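\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\V}{\widetilde{V}_n^{\beta}}

\title{Power variations of critical Gaussian multiplicative chaos:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wong recently showed that the renormalised power variations of critical Gaussian multiplicative chaos (GMC) satisfy a uniform Laplace transform bound and converge stably to supercritical GMC. We give a short proof of both statements, for the same $\star$-scale invariant fields and in every dimension. The only result about critical GMC that we quote is its construction. In particular, the proof does not use the tail universality theorem, known estimates for the maximum of the field, or the Chen--Stein method. It also gives the optimal order of the Laplace transform bound.
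\end{abstract}

\section{Introduction}

\subsection{Setup and main results}

Kahane's theory of Gaussian multiplicative chaos \cite{Kah} gives a meaning to the measure $e^{\gamma X(x)}\dd x$ when $X$ is a log-correlated Gaussian field on $\R^d$. The theory has a phase transition at $\gamma=\sqrt{2d}$. Above this value the limit is atomic, and its atoms form a Poisson process directed by the critical measure \cite{MRV,BH}. Wong \cite{Won26} found that the same atomic limit appears when the critical masses of small cubes are raised to a power $\beta>1$ and summed. This article gives a simpler proof of that result.

Let $X$ be a $\star$-scale invariant field, with martingale decomposition $(X_t)_{t\ge0}$ and filtration $(\F_t)_{t\ge0}$ (Definition \ref{def:field}). From now on $\gamma:=\sqrt{2d}$. The critical chaos $M$ is defined by
\[
W_t(x):=e^{\gamma X_t(x)-dt},\qquad M_t(\dd x):=\sqrt t\,W_t(x)\,\dd x,\qquad M:=\lim_{t\to\infty}M_t .
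\]
Let $Q:=(0,1)^d$. For $\jj\in\{0,\dots,n-1\}^d$, let $Q_{n,\jj}:=n^{-1}(\jj+Q)$ and let $x_{n,\jj}$ be its centre. Fix $\beta>1$ and set
\[
\alpha:=\frac1\beta,\qquad \kappa:=\frac{\Gamma(1-\alpha)}{\sqrt{\pi d}},\qquad
\V(f):=(\log n)^{\beta/2}\sum_{\jj}f(x_{n,\jj})\,M(Q_{n,\jj})^\beta .
\]
We write $\V(Q)$ when $f\equiv1$. The first result is a sharp form of \cite[Theorem 1.1]{Won26}.

\begin{theo}\label{thm:laplace}
There is a constant $C<\infty$ such that
\[
\sup_{n\ge1}\E\Big[1-e^{-q\V(Q)}\Big]\le Cq^{\alpha}\log(1/q)\qquad\forall q\in(0,1/2].
\]
In particular, for each $r\in(0,\alpha)$ the left side is at most $C_rq^r$ for all $q\in[0,1/2]$.
\end{theo}

\begin{cor}\label{cor:moments}
For each $r\in(0,\alpha)$ we have $\sup_{n\ge1}\E[\V(Q)^r]<\infty$.
\end{cor}

\begin{proof}
Taking $q=1/u$ and using Markov's inequality gives $\PP(\V(Q)>u)\le Cu^{-\alpha}\log u$ for $u\ge2$.
\end{proof}

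The second result is \cite[Theorem 1.3]{Won26}. It is stated there for $f=f_0\ind_D$, with $D\subset Q$ open and Jordan measurable and $f_0\in C(\overline D)$ non-negative. These functions and their positive linear combinations satisfy the hypothesis below.

\begin{theo}\label{thm:stable}
Let $f:Q\to[0,\infty)$ be a bounded Borel function that is continuous almost everywhere. For every bounded $\F_\infty$-measurable random variable $U$,
\begin{equation}\label{eq:stable}
\lim_{n\to\infty}\E\Big[Ue^{-\V(f)}\Big]=\E\Big[U\exp\Big(-\kappa\int_Qf(x)^\alpha M(\dd x)\Big)\Big].
\end{equation}
In other words, $\V(f)$ converges in law, stably with respect to $\F_\infty$, to $(\alpha/\sqrt{\pi d})^\beta\sum_iz_if(x_i)$. Here, given $\F_\infty$, the points $(x_i,z_i)$ form a Poisson process on $Q\times(0,\infty)$ with intensity $M(\dd x)\otimes z^{-1-\alpha}\dd z$.
\end{theo}

\begin{rem}
The second formulation follows by applying \eqref{eq:stable} to $qf$ for all $q>0$. Indeed, Campbell's formula and the identity $\int_0^\infty(1-e^{-sz})z^{-1-\alpha}\dd z=\alpha^{-1}\Gamma(1-\alpha)s^\alpha$ show that the proposed limit has conditional Laplace transform $q\mapsto\exp(-\kappa q^\alpha M(f^\alpha))$.
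\end{rem}

\subsection{Motivation and earlier work}

\subsubsection{The original proof}

In \cite{Won26} these results are applied to the modulus of continuity of $M$, to the spectrum of critical Liouville quantum gravity, and to Fourier decay. They have a precursor for cascades in \cite{BKNSW}.

The proof in \cite{Won26} conditions on $\F_{\log n}$ and applies a Chen--Stein bound. The Poisson mean is identified through the tail universality theorem of \cite{Won19}. The errors are controlled using a mixed-moment bound for adjacent sets from \cite{Won19}, Acosta's estimate for the maximum of the field \cite{Aco}, uniform fractional moments of $M_t(Q)$, and exponential moment bounds for the local oscillations of $X_t$.

\subsubsection{Discussion}

Our proof uses none of these inputs. It rests on three observations.
\begin{enumerate}
\item The gradient $\nabla X_t(x)$ is independent of the whole path $s\mapsto X_s(x)$. Together with the Sobolev embedding, this reduces every supremum we meet to a computation for one Brownian motion.
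\item Two moments under a barrier give the weak-type bound $\PP(M(\varphi)>u)\le C\|\varphi\|_2/u$. Since only the $L^2$ norm of $\varphi$ appears, we may perturb weights and delete thin strips. Once the strips are deleted, the cubes are conditionally independent and the conditional Laplace transform is a product.
\item The same two moments give $\E[M(Q)\wedge u]=(\pi d)^{-1/2}\log u+O(1)$. This determines the tail of $M(Q)$ only on average over $\log u$. It is enough, because scale invariance makes the relevant function asymptotically equal to its own Gaussian averages.
\end{enumerate}

Several ingredients have appeared before. The barrier truncation is the one used to construct $M$ in \cite{DRSV,Lac}, and strips are deleted to gain independence in \cite{MRV,BH}. Asymptotic additivity via mixed moments is the idea of the splitting lemma in \cite{Won19}; we need these moments only for separated sets. The conditioning at scale $1/n$, and the use of a Sobolev inequality and compactness to handle random weights, follow \cite{Won26}. Treating a rescaled Laplace transform as an almost harmonic function goes back to Durrett and Liggett \cite{DL}; see also \cite{BIM}.

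The closest work in technique is that of Cai, Chen, Fang and Guo \cite{CCFG} on Fourier coefficients of critical GMC on the circle. In dimension one it contains the bound of Lemma \ref{lem:barrier}, a version of Lemma \ref{lem:second} for the derivative martingale, and an analogue of the first bound in \eqref{eq:coarse}. It also uses a capped first moment and Gaussian smoothing of a bounded primitive, as we do in Lemma \ref{lem:limit}. That paper takes its weak-$L^1$ tail bound from \cite{Won19} and uses Poisson approximation.

\subsection{Organisation}

\begin{itemize}
\item Section \ref{sec:prelim} states the two theorems that we quote, and derives the weak-type bound and the estimate for the truncated mean.
\item Section \ref{sec:analysis} computes the contribution of one cube, and then proves Theorems \ref{thm:laplace} and \ref{thm:stable}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

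The letter $K$ denotes a cube $[0,k]^d$ with $k\ge1$ an integer. A \emph{weight} on $K$ is a bounded non-negative Borel function on $K$, extended by zero. Norms $\|\cdot\|_p$ refer to Lebesgue measure, and $Z$ is a standard Gaussian variable. Constants $C$ may depend on $d$, $\rho$, $\beta$, $f$ and $K$, but never on the barrier height $a$ introduced below.

\subsection{Log-correlated Gaussian fields and $\star$-scale invariance}

\begin{defi}\label{def:field}
Let $\rho\in C_c^\infty(\R^d)$ be non-negative, positive definite and rotationally symmetric, with $\rho(0)=1$. The martingale decomposition of the $\star$-scale invariant field with seed $\rho$ is the centred Gaussian field with covariance
\[
\E[X_s(x)X_t(y)]=\int_0^{s\wedge t}\rho(e^u(x-y))\,\dd u .
\]
We set $\F_t:=\sigma(X_s:s\le t)$, and fix an integer $R\ge1$ such that $\rho(x)=0$ for $|x|\ge R$.
\end{defi}

We use a version that is continuous in $(t,x)$ and $C^1$ in $x$. The following properties are read off the covariance.
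\begin{itemize}
\item[(P1)] The field is stationary in $x$, and each $(X_t(x))_{t\ge0}$ is a standard $(\F_t)$-Brownian motion.
\item[(P2)] The restrictions of the field to sets at mutual distance at least $R$ are independent.
\item[(P3)] For fixed $t$, the field $(s,y)\mapsto(X_{t+s}-X_t)(e^{-t}y)$ is a copy of $(s,y)\mapsto X_s(y)$, independent of $\F_t$.
\item[(P4)] The variable $Y_t(x):=1+|e^{-t}\nabla X_t(x)|^{2d}$ is independent of $(X_s(x))_{s\ge0}$, and $\E[Y_t(x)]\le C$.
\end{itemize}
For (P4), note that $\E[X_s(x)\nabla X_t(x)]=0$ because $\nabla\rho(0)=0$, and that $\partial_iX_t(x)$ has variance $-\partial_i^2\rho(0)\int_0^te^{2u}\dd u\le Ce^{2t}$.

For $a>0$ put
\[
B_t(x):=X_t(x)-\gamma t,\qquad \tau_a(x):=\inf\{t\ge0:B_t(x)=a\},
\]
so that $e^{-dt}W_t=e^{\gamma B_t}$. We omit $x$ in expectations involving a single point. By Girsanov's theorem, $(B_s)_{s\le t}$ is a standard Brownian motion under $W_t\,\dd\PP$. The reflection principle gives
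\begin{equation}\label{eq:first}
\sqrt t\,\E[W_t;\tau_a>t]=\sqrt t\,\PP(\sqrt t\,|Z|<a)\le a,
\qquad \lim_{t\to\infty}\sqrt t\,\E[W_t;\tau_a>t]=\sqrt{2/\pi}\,a .
\end{equation}
All our second moments are expressed through the function
\[
G_a(t):=e^{-\gamma a-dt}\,\E\big[(1+a-B_t)^2W_t^2;\tau_a>t\big].
\]
We have $G_a(0)=(1+a)^2e^{-\gamma a}$. For $t>0$, the same change of measure gives $G_a(t)=\int_0^\infty(1+r)^2e^{-\gamma r}p_t(a,r)\,\dd r$, where
\[
p_t(a,r)=(2\pi t)^{-1/2}e^{-(a-r)^2/2t}\big(1-e^{-2ar/t}\big)
\]
is the transition density of Brownian motion killed at $0$. Since $p_t(a,r)\le ar\,t^{-3/2}$ and $\int_0^\infty p_t(a,r)\,\dd t=2(a\wedge r)\le 2r$, we obtain
\begin{equation}\label{eq:G}
G_a(0)+\int_0^\infty G_a(t)\,\dd t\le C\qquad\text{and}\qquad G_a(t)\le Ca\,t^{-3/2}.
\end{equation}

\subsection{Sobolev space}

\begin{theo}[{\cite[Theorem 6.3]{AF}}]\label{thm:sobolev}
For $p>d$, bounded subsets of $W^{1,p}((0,k)^d)$ are relatively compact in $C([0,k]^d)$.
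\end{theo}

For positive $\varphi\in C^1(K)$ define
\[
N_K(\varphi):=\int_K\varphi\,\big(1+|\nabla\log\varphi|^{2d}\big),
\]
and set $N_K(0):=0$. This functional is homogeneous of degree one. It dominates $\int_K(u^{2d}+|\nabla u|^{2d})$ for $u=\varphi^{1/(2d)}$. Hence Theorem \ref{thm:sobolev} with $p=2d$ shows that
\begin{equation}\label{eq:sobolev}
\{\varphi:N_K(\varphi)\le1\}\text{ is relatively compact in }C(K),\qquad\text{and so}\qquad\max_K\varphi\le CN_K(\varphi).
\end{equation}

\subsection{Critical Gaussian multiplicative chaos}

The measure $M$ was constructed in \cite[Theorem 5]{DRSV}. We quote the construction in the following form; the general $R$ reduces to $R=1$ by a dilation.

\begin{theo}[{\cite[Theorems 1.7 and 1.8]{Lac}}]\label{thm:SH}
There is a locally finite random measure $M$ such that $M_t(E)\to M(E)$ in probability as $t\to\infty$, for every bounded Borel set $E\subset\R^d$.
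\end{theo}

By uniform approximation with simple functions, $M_t(\varphi)\to M(\varphi)$ in probability for every weight $\varphi$. In particular, a given Lebesgue-null set almost surely has no mass. By (P3), for each $t\ge0$,
\begin{equation}\label{eq:scaling}
M(\varphi)=M'(T_t\varphi),\qquad T_t\varphi(y):=e^{-dt}W_t(e^{-t}y)\,\varphi(e^{-t}y),
\end{equation}
where $M'$ is a copy of $M$ independent of $\F_t$. By (P2), the masses of weights supported at mutual distance at least $Re^{-t}$ are therefore independent given $\F_t$.

We now estimate the cost of imposing a barrier on all of $K$. Let
\[
\sigma_a:=\inf\{t\ge0:\max_KB_t=a\}.
\]

\begin{lem}\label{lem:barrier}
For all $a>0$ we have $\PP(\sigma_a<\infty)\le Ce^{-\gamma a}$.
\end{lem}

\begin{proof}
Let $\Theta_t:=\max_Ke^{2\gamma X_t}$. Each point of $e^tK$ lies in a unit cube contained in $e^tK$. Applying \eqref{eq:sobolev} on that cube to $y\mapsto e^{2\gamma X_t(e^{-t}y)}$ gives
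\[
\Theta_t\le Ce^{dt}\int_Ke^{2\gamma X_t(x)}Y_t(x)\,\dd x .
\]
Thus $\Theta_t$ is integrable, and $\Theta$ is a continuous submartingale, being a maximum of submartingales. Since $\sigma_a\le\tau_a(x)$ for $x\in K$, properties (P4) and (P1) give
\[
\E[\Theta_{t+1};\sigma_a>t]\le Ce^{dt}\,\E[e^{2\gamma X_{t+1}};\tau_a>t]\le Ce^{3dt}\,\E[W_t^2;\tau_a>t]\le Ce^{\gamma a+4dt}G_a(t).
\]
On $\{t<\sigma_a\le t+1\}$ we have $\Theta_{\sigma_a}\ge e^{2\gamma a+4dt}$. Doob's inequality for $(\Theta_s\ind_{\{\sigma_a>t\}})_{t\le s\le t+1}$ therefore yields
\[
\PP(t<\sigma_a\le t+1)\le Ce^{-\gamma a}G_a(t)\qquad\forall t\ge0 .
\]
Finally $\PP(\sigma_a<\infty)\le\PP(0<\sigma_a\le1)+\int_0^\infty\PP(t<\sigma_a\le t+1)\,\dd t$, and we conclude by \eqref{eq:G}.
\end{proof}

Let $M_t^a$ be the measure with density $\mu_t(x):=\sqrt t\,W_t(x)\ind_{\{\tau_a(x)>t\}}$. It agrees with $M_t$ on $K$ when $\sigma_a=\infty$.

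\begin{lem}\label{lem:second}
For all $a>0$ and all weights $\varphi$ on $K$, we have $\limsup_{t\to\infty}\E[M_t^a(\varphi)^2]\le Ce^{\gamma a}\|\varphi\|_2^2$.
\end{lem}

\begin{proof}
For $r,v\ge0$ we have $\PP(\sqrt v\,|Z|<r)\le2(1+r)/\sqrt{1+v}$. By the Markov property and the identity in \eqref{eq:first}, it follows that for $s\le t$,
\[
\E[\mu_t\mid\F_s]\le2\sqrt{\frac{t}{1+t-s}}\,(1+a-B_s)W_s\ind_{\{\tau_a>s\}} .
\]
Given $x\ne y$, take $s:=t\wedge\log_+(R/|x-y|)$. Then $\mu_t(x)$ and $\mu_t(y)$ are independent given $\F_s$. By Cauchy--Schwarz and stationarity,
\[
\E[\mu_t(x)\mu_t(y)]\le\E\big[\E[\mu_t\mid\F_s]^2\big]\le4e^{\gamma a}\,\frac{t\,e^{ds}G_a(s)}{1+t-s}.
\]
Use $2\varphi(x)\varphi(y)\le\varphi(x)^2+\varphi(y)^2$, and integrate over $y\in K$ in the three regions $s=0$, $0<s<t$ and $s=t$. In the second region $|x-y|=Re^{-s}$, so the radial volume element is $Ce^{-ds}\,\dd s$. The third region has volume at most $Ce^{-dt}$. We get
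\[
\E[M_t^a(\varphi)^2]\le Ce^{\gamma a}\|\varphi\|_2^2\Big(G_a(0)+\int_0^t\frac{t\,G_a(s)}{1+t-s}\,\dd s+tG_a(t)\Big).
\]
Split the integral at $t/2$. By \eqref{eq:G}, the bracket is at most $C+Ca\,t^{-1/2}\log(2+t)$.
\end{proof}

\begin{cor}\label{cor:weak}
For all $u>0$ and all weights $\varphi$ on $K$,
\begin{gather}
\PP(M(\varphi)>u)\le C\|\varphi\|_2/u,\label{eq:weak}\\
\Big|\E[M(Q)\wedge u]-\frac{\log_+u}{\sqrt{\pi d}}\Big|\le C.\label{eq:mean}
\end{gather}
\end{cor}

\begin{proof}
By homogeneity we may assume $\|\varphi\|_2=1$. Both claims are then trivial for $u\le1$, so write $u=e^{\gamma a}$ with $a>0$. By Markov's inequality, and since $0\le z-z\wedge u\le z^2/u$ for $z\ge0$,
\begin{align*}
\PP(M_t(\varphi)>u)&\le\PP(\sigma_a<\infty)+u^{-2}\,\E[M_t^a(\varphi)^2],\\
\big|\E[M_t(Q)\wedge u]-\E[M_t^a(Q)]\big|&\le u\,\PP(\sigma_a<\infty)+u^{-1}\,\E[M_t^a(Q)^2].
\end{align*}
Let $t\to\infty$. By Lemmas \ref{lem:barrier} and \ref{lem:second}, the right sides have upper limits at most $C/u$ and $C$ respectively. By \eqref{eq:first}, $\E[M_t^a(Q)]\to\sqrt{2/\pi}\,a=(\log u)/\sqrt{\pi d}$.
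\end{proof}

\section{Analysis of $\beta$-variations}\label{sec:analysis}

For a weight $\varphi$ and $\eps>0$, write
\[
F(z):=1-e^{-z^\beta},\qquad\Psi(\varphi):=\E[F(M(\varphi))],\qquad\Psi_\eps(\varphi):=\eps^{-1}\Psi(\eps\varphi).
\]
If $\varphi$ is random, $\Psi(\varphi)$ means this deterministic functional evaluated at $\varphi$. We have
\begin{equation}\label{eq:layer}
\Psi(\varphi)=\int_0^\infty F'(z)\,\PP(M(\varphi)>z)\,\dd z\qquad\text{and}\qquad\int_0^\infty\frac{F'(z)}z\,\dd z=\Gamma(1-\alpha).
\end{equation}
So \eqref{eq:weak} gives, for all weights $\varphi$ on $K$ and all $\eps>0$,
\begin{equation}\label{eq:bounded}
\Psi_\eps(\varphi)\le C\|\varphi\|_2 .
\end{equation}
Let $\eta\in(0,1]$ and $x,y\ge0$. Separating the cases $y\le\eta x$ and $y>\eta x$, and using $F(\lambda x)\le\lambda^\beta F(x)$ for $\lambda\ge1$, we see that $F(x+y)\le(1+\eta)^\beta F(x)+F(2y/\eta)$. With \eqref{eq:bounded} this gives, for weights $\varphi_1,\varphi_2$ on $K$,
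\begin{equation}\label{eq:equi}
|\Psi_\eps(\varphi_1)-\Psi_\eps(\varphi_2)|\le C\eta\,(\|\varphi_1\|_2+\|\varphi_2\|_2)+C\eta^{-1}\|\varphi_1-\varphi_2\|_2 .
\end{equation}
Thus the family $(\Psi_\eps)_{\eps>0}$ is equicontinuous in the $L^2$ norm.

\subsection{Estimate for one cube}

We first show that, for small $\eps$, the functional $\Psi_\eps$ is determined by the function $g_\eps(z):=\Psi_\eps(z\ind_Q)$.

\begin{lem}\label{lem:local}
For every non-negative $\varphi\in C(K)$, we have $\Psi_\eps(\varphi)=\int_Kg_\eps(\varphi(x))\,\dd x+o(1)$ as $\eps\to0$.
\end{lem}

\begin{proof}
Fix $h\in(1/2,1)$ with $2h\le\beta$, so that $F'(z)\le Cz^{2h-1}$ for all $z>0$. For $0\le y\le x$, both $F(x+y)-F(x)$ and $F(y)$ are at most $Cyx^{2h-1}\le C(xy)^h$. Hence
\[
|F(x+y)-F(x)-F(y)|\le C(xy)^h\qquad\forall x,y\ge0 .
\]
Let $\varphi_1,\varphi_2$ be weights whose supports are at positive distance, and fix $t\ge0$ such that this distance is at least $Re^{-t}$. Since $h<1$, the bound \eqref{eq:weak} controls $h$-th moments. By \eqref{eq:scaling} and conditional independence,
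\[
\E\big[M(\varphi_1)^hM(\varphi_2)^h\big]\le C_t\,\E\big[\|T_t\varphi_1\|_2^h\,\|T_t\varphi_2\|_2^h\big]<\infty .
\]
Therefore $\Psi_\eps(\varphi_1+\varphi_2)=\Psi_\eps(\varphi_1)+\Psi_\eps(\varphi_2)+O(\eps^{2h-1})$.

Now take finitely many disjoint open cubes $I_i$ and numbers $z_i\ge0$. Shrinking the cubes slightly and using \eqref{eq:equi}, we deduce that
\[
\Psi_\eps\Big(\sum_iz_i\ind_{I_i}\Big)=\sum_i\Psi_\eps(z_i\ind_{I_i})+o(1).
\]
Apply this to the partition of $Q$ into $m^d$ equal cubes. By stationarity, $\Psi_\eps(z\ind_I)=m^{-d}g_\eps(z)+o(1)$ for every cell $I$ of the grid $m^{-1}\mathbb Z^d$. The last two relations prove the claim for step functions on this grid. The general case follows by uniform approximation, applying \eqref{eq:equi} to both sides.
\end{proof}

\begin{lem}\label{lem:limit}
For every non-negative $\varphi\in C(K)$, we have $\Psi_\eps(\varphi)\to\kappa\int_K\varphi$ as $\eps\to0$.
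\end{lem}

\begin{proof}
Write $\eps=e^{-y}$ and $\psi(y):=\Psi_\eps(\ind_Q)$. Then $\psi$ is bounded on $\R$ by \eqref{eq:bounded}, and $g_\eps(z)=z\psi(y-\log z)$ for $z>0$. By Lemma \ref{lem:local} and bounded convergence, it suffices to prove that $\psi(y)\to\kappa$ as $y\to\infty$.

Fix an integer $m\ge2$, and put $t:=\log m$ and $v:=\gamma\sqrt t$. By \eqref{eq:scaling} we have $\psi(y)=\E[\Psi_\eps(T_t\ind_Q)]$, where $T_t\ind_Q(x)=e^{\gamma B_t(x/m)}$ on $mQ$. Apply Lemma \ref{lem:local} on $[0,m]^d$ to each realisation of this weight. By \eqref{eq:bounded}, the error is dominated by the integrable variable $C_m\|T_t\ind_Q\|_2$. Stationarity and Girsanov's theorem then give, as $y\to\infty$,
\begin{equation}\label{eq:harmonic}
\psi(y)=m^d\,\E\big[g_\eps(e^{\gamma B_t})\big]+o(1)=\E\big[W_t\,\psi(y-\gamma B_t)\big]+o(1)=\E[\psi(y+vZ)]+o(1).
\end{equation}

On the other hand, \eqref{eq:layer} and Fubini's theorem give
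\[
\int_{-\infty}^y\psi(s)\,\dd s=\int_0^\infty\frac{F'(z)}z\,\E[M(Q)\wedge ze^y]\,\dd z .
\]
By \eqref{eq:mean}, the expectation differs from $y_+/\sqrt{\pi d}$ by at most $C(1+|\log z|)$. This is integrable against $F'(z)\,\dd z/z$ because $\beta>1$. So the Lipschitz function $H(y):=\int_{-\infty}^y\psi-\kappa y_+$ is bounded on $\R$. Gaussian integration by parts gives
\[
\big|\E[\psi(y+vZ)]-\kappa\,\PP(y+vZ>0)\big|=\big|\E[H'(y+vZ)]\big|=\frac{|\E[ZH(y+vZ)]|}{v}\le\frac{\|H\|_\infty}v .
\]
Together with \eqref{eq:harmonic}, this shows $\limsup_{y\to\infty}|\psi(y)-\kappa|\le\|H\|_\infty/v$. Now let $m\to\infty$.
\end{proof}

We shall apply this to many weights at once, in the following form.

\begin{cor}\label{cor:uniform}
For each $K$ and $\eta>0$ there is $\delta>0$ such that every positive $\varphi\in C^1(K)$ with $\|\varphi\|_2\le\delta$ satisfies
\[
\Big|\Psi(\varphi)-\kappa\int_K\varphi\Big|\le\eta N_K(\varphi).
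\]
\end{cor}

\begin{proof}
Suppose that the inequality fails along a sequence with $\|\varphi_i\|_2\to0$, and put $\eps_i:=N_K(\varphi_i)$. Then $\eta\eps_i\le C\|\varphi_i\|_2$ by \eqref{eq:bounded}, so $\eps_i\to0$. By \eqref{eq:sobolev} we may assume that $\varphi_i/\eps_i$ converges in $C(K)$. Lemma \ref{lem:limit} and \eqref{eq:equi} then give $\Psi_{\eps_i}(\varphi_i/\eps_i)-\kappa\int_K\varphi_i/\eps_i\to0$. But this quantity exceeds $\eta$ in absolute value, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:laplace}}

From now on $\sigma_a$ is defined using the cube $[0,1]^d$. By (P4), \eqref{eq:first} and \eqref{eq:G}, for $t>0$ and every weight $\varphi$ on $[0,1]^d$,
\begin{equation}\label{eq:coarse}
\E[M_t(\varphi Y_t);\sigma_a>t]\le Ca\|\varphi\|_1,
\qquad
\E\Big[te^{-dt}\int_QW_t^2\,;\sigma_a>t\Big]\le Cae^{\gamma a}t^{-1/2}.
\end{equation}
The next bound will also control the deleted strips. For a Borel set $S\subset Q$, let
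\[
V_{n,S}:=(\log n)^{\beta/2}\sum_\jj M\big(n^{-1}(\jj+S)\big)^\beta .
\]

\begin{lem}\label{lem:strips}
For all $n\ge1$, $a,q>0$ and Borel $S\subset Q$, we have $\E[1-e^{-qV_{n,S}}]\le Ce^{-\gamma a}+Ca\,q^\alpha|S|^{1/2}$.
\end{lem}

\begin{proof}
The case $n=1$ is trivial. For $n\ge2$, let $t:=\log n$ and $\varphi_\jj(y):=\sqrt t\,e^{-dt}W_t((\jj+y)/n)$ for $y\in\overline Q$. The function $s\mapsto1-e^{-s}$ is subadditive. Using in turn \eqref{eq:scaling} with stationarity, \eqref{eq:bounded} and \eqref{eq:sobolev}, we get
\[
\E[1-e^{-qV_{n,S}}\mid\F_t]\le\sum_\jj\Psi(q^\alpha\varphi_\jj\ind_S)
\le Cq^\alpha|S|^{1/2}\sum_\jj\max_{\overline Q}\varphi_\jj
\le Cq^\alpha|S|^{1/2}M_t(\ind_QY_t).
\]
Integrate over $\{\sigma_a>t\}\in\F_t$ using \eqref{eq:coarse}. The complement contributes at most $Ce^{-\gamma a}$ by Lemma \ref{lem:barrier}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laplace}]
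Apply Lemma \ref{lem:strips} with $S=Q$ and $e^{-\gamma a}=q^\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}

\begin{proof}
Fix an integer $L>R$, and shrink the cubes by setting
\[
I:=(0,1-R/L)^d,\qquad I_\jj:=n^{-1}(\jj+I),\qquad V_n^\circ:=(\log n)^{\beta/2}\sum_\jj f(x_{n,\jj})M(I_\jj)^\beta .
\]
For $n\ge2$, also put
\[
t:=\log(Ln),\qquad f_n:=\sqrt{\frac{\log n}{t}}\,\sum_\jj f(x_{n,\jj})^\alpha\ind_{I_\jj}.
\]

\emph{Step 1: deleting the strips.} Let $S:=Q\setminus I$, so that $|S|\le dR/L$. Minkowski's inequality in $\ell^\beta$ gives
\[
0\le\V(f)^\alpha-(V_n^\circ)^\alpha\le(\sup f)^\alpha\,V_{n,S}^\alpha .
\]
Since $F$ is bounded and Lipschitz, it follows that
\[
\big|e^{-\V(f)}-e^{-V_n^\circ}\big|\le C(1\wedge V_{n,S})^\alpha\le C(1-e^{-V_{n,S}})^\alpha .
\]
By Jensen's inequality and Lemma \ref{lem:strips} with $a=\log L$,
\begin{equation}\label{eq:step1}
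\lim_{L\to\infty}\sup_{n\ge2}\E\big|e^{-\V(f)}-e^{-V_n^\circ}\big|=0 .
\end{equation}

\emph{Step 2: the conditional Laplace transform.} In this step $L$ is fixed and $K:=[0,L-R]^d$. The cubes $I_\jj$ are at mutual distance at least $Re^{-t}$, so their masses are independent given $\F_t$. By \eqref{eq:scaling} and stationarity,
\[
\E[e^{-V_n^\circ}\mid\F_t]=\prod_\jj\big(1-\Psi(\varphi_\jj)\big),\qquad
\varphi_\jj(y):=\sqrt{\log n}\,f(x_{n,\jj})^\alpha e^{-dt}W_t(\jj/n+e^{-t}y),\quad y\in K.
\]
Each $\varphi_\jj$ is either identically zero or a positive $C^1$ function. A change of variables gives
\[
\sum_\jj\int_K\varphi_\jj=M_t(f_n),\qquad
\sum_\jj N_K(\varphi_\jj)\le CM_t(\ind_QY_t),\qquad
\sum_\jj\|\varphi_\jj\|_2^2\le Cte^{-dt}\int_QW_t^2 .
\]
By \eqref{eq:coarse} and Lemma \ref{lem:barrier}, the second sum is tight and the third tends to $0$ in probability as $n\to\infty$. Hence, for any $\eta>0$, Corollary \ref{cor:uniform} applies to all non-zero $\varphi_\jj$ at once with probability tending to one. Summing over $\jj$, and then letting $\eta\to0$, we find
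\[
\sum_\jj\Psi(\varphi_\jj)-\kappa M_t(f_n)\xrightarrow[n\to\infty]{}0\qquad\text{in probability}.
\]
Moreover, by \eqref{eq:bounded},
\[
\Big|\prod_\jj\big(1-\Psi(\varphi_\jj)\big)-e^{-\sum_\jj\Psi(\varphi_\jj)}\Big|\le\sum_\jj\Psi(\varphi_\jj)^2\le C\sum_\jj\|\varphi_\jj\|_2^2,
\]
which also tends to $0$ in probability. By bounded convergence, for each $L$,
\begin{equation}\label{eq:step2}
\lim_{n\to\infty}\E\big|\E[e^{-V_n^\circ}\mid\F_t]-e^{-\kappa M_t(f_n)}\big|=0 .
\end{equation}

\emph{Step 3: identifying the limit.} As $f$ is bounded and continuous almost everywhere, $\sum_\jj f(x_{n,\jj})^\alpha\ind_{Q_{n,\jj}}\to f^\alpha$ in $L^1(Q)$. So $\limsup_n\|f_n-f^\alpha\|_1\le C/L$, with $C$ independent of $L$. By Lemma \ref{lem:barrier}, \eqref{eq:coarse} and $Y_t\ge1$,
\[
\E\big|e^{-\kappa M_t(f_n)}-e^{-\kappa M_t(f^\alpha)}\big|\le Ce^{-\gamma a}+Ca\|f_n-f^\alpha\|_1 .
\]
Take $a=\log L$. Since $M_t(f^\alpha)\to M(f^\alpha)$ in probability, we obtain
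\begin{equation}\label{eq:step3}
\lim_{L\to\infty}\limsup_{n\to\infty}\E\big|e^{-\kappa M_t(f_n)}-e^{-\kappa M(f^\alpha)}\big|=0 .
\end{equation}
Finally, martingale convergence gives
\[
\Big|\E[Ue^{-V_n^\circ}]-\E\big[U\,\E[e^{-V_n^\circ}\mid\F_t]\big]\Big|\le\E\big|U-\E[U\mid\F_t]\big|\xrightarrow[n\to\infty]{}0 .
\]
Combine this with \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}, letting first $n\to\infty$ and then $L\to\infty$. This proves \eqref{eq:stable}.
\end{proof}

\begin{rem}
The order in Theorem \ref{thm:laplace} is optimal. By \eqref{eq:stable} with $f\equiv q$, the supremum there is at least
\[
\E\big[1-e^{-\kappa q^\alpha M(Q)}\big]\ge\tfrac12\kappa q^\alpha\,\E\big[M(Q)\wedge(\kappa q^\alpha)^{-1}\big].
\]
By \eqref{eq:mean}, this is at least a positive multiple of $q^\alpha\log(1/q)$ for small $q$.
\end{rem}

\end{document}
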